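\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\Co}[1]{C_{\mathsf{#1}}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\dl}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\diam}{\mathsf{diam}}
\DeclareMathOperator*{\argmin}{arg\,min}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumptions}{Assumptions}

\begin{document}
\title{A Short Proof of the Risk Bounds for Nonparametric Regression in Nonstandard Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
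\maketitle

\begin{abstract}
For responses in a bounded metric space or a Hadamard space, Schötz established finite sample risk bounds for three nonparametric estimators: local polynomial Fréchet regression, trigonometric series Fréchet regression, and local geodesic regression. We derive these bounds from one inequality for weighted least squares. Its proof takes about a page and quotes no theorem of empirical process theory. The remaining work for each estimator is deterministic. The argument also lowers the moment requirement and removes a logarithmic factor. For local geodesic regression, the original statement has to be corrected at the boundary and in one constant, as we show by counterexamples.
\end{abstract}
\tableofcontents

\section{Introduction}
We want to bound the error made when a curve $t\mapsto m_t$ in a metric space $(\Q,d)$ is recovered from $n$ independent noisy observations whose Fréchet means lie on the curve. Schötz \cite{schoetz22} showed that three natural estimators attain the Euclidean rate $n^{-2\beta/(2\beta+1)}$ for smoothness $\beta$, in one case up to a logarithm. This article gives a simpler proof.

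Fréchet regression was developed by Petersen and Müller \cite{petersen19}, who obtain rates in probability in bounded spaces; uniform rates are given in \cite{chen22}. For geodesic regression, see \cite{fletcher13}. Finite sample bounds for Fréchet means under entropy conditions appear in \cite{ahidar20} and \cite{schoetz19}. The second of these articles treats unbounded spaces by a quadruple inequality and supplies the chaining theorem on which \cite{schoetz22} rests. More recent work replaces entropy by leave-one-out stability \cite{escande24}, with applications to local constant regression in \cite{schoetz26,im26}. Where it applies, that method needs no entropy condition at all. However, it relies on nonnegative weights and on growth of the \emph{empirical} objective. Local polynomial and series estimators have signed weights, and in a general bounded space only the population objective is assumed to grow. We know of no earlier alternative to the proofs in \cite{schoetz22} that covers these cases.

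\subsection{Model}
The model is that of \cite{schoetz22}. We are given random variables $Y_t$, $t\in[0,1]$, in $\Q$ with $\E[d(Y_t,q)^2]<\infty$ for every $q$, and Fréchet means $m_t\in\argmin_{q}\E[d(Y_t,q)^2]$. The design points are $x_i=i/n$. The observations $y_1,\dots,y_n$ are independent, and $y_i$ is distributed as $Y_{x_i}$. The space $\Q$ either has finite diameter or is a Hadamard space (appendix \ref{sec:geometry}).

\subsection{Two Approaches}
\textbf{Fréchet Regression.}
The weights $w_{i,t}\in\R$ of a linear smoother, with $\sum_i w_{i,t}=1$, give the estimator
\begin{equation}\label{eq:fre}
\hat m_t\in\argmin_{q\in\Q}\sum_{i=1}^n w_{i,t}\,d(y_i,q)^2 .
\end{equation}

\noindent\textbf{Geodesic Regression.}
Here a curve is fitted instead of a point. For a map $\Exp$ and a set $\Theta_h$ of starting points and velocities,
\begin{equation}\label{eq:geo}
(\hat m_t,\hat v_t)\in\argmin_{(p,v)\in\Theta_h}\sum_{i=1}^n w_{i,t}\,d\big(y_i,\Exp(p,(x_i-t)v)\big)^2 .
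\end{equation}
All results concern arbitrary measurable minimizers, whose existence is presupposed.

\subsection{Contribution}
Theorems \ref{thm:lfb}--\ref{thm:lgh} correspond to the theorems with the same numbers in \cite{schoetz22}.
\begin{itemize}
\item \texttt{LocFre} (section \ref{sec:locfre}): We recover both bounds. For this estimator and the other two, a moment of order $\frac2{2-\alpha}$ suffices, where $\alpha$ is the entropy exponent. The original proofs need a strictly higher order.
\item \texttt{OrtFre} (section \ref{sec:ortfre}): We recover both bounds. In Hadamard spaces, the factor $\log(N+1)^2$ and the restrictions $\alpha=1$ and $N\le c\sqrt n$ disappear.
\item \texttt{LocGeo} (section \ref{sec:locgeo}): We obtain both bounds for $t\in[\frac h4,1-\frac h4]$ under the original assumptions. We obtain them for all $t$ if the fitted curves can be shifted in time, as Riemannian geodesics can. Our bias constant depends on $\Exp$, unlike the one printed in \cite{schoetz22}. Section \ref{sec:boundary} shows that the original claim is false at $t=0$, and that the dependence on $\Exp$ cannot be dropped.
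\end{itemize}

The proofs are in appendix \ref{sec:proofs}. Three things make them short. First, the entropy condition is used only to count the pieces of half the diameter that cover a set. An induction with one Cauchy--Schwarz step then replaces the generic chaining theorem. Second, the quadratic growth term is kept inside the supremum during symmetrization. One geometric series then replaces three separate arguments with tail probabilities. Third, the bias of \eqref{eq:fre} is an integral against a signed measure of mass zero, so the quadruple inequality bounds it directly. This removes the condition \textsc{BiasMoment} of \cite{schoetz22}, the preliminary moment bounds on the estimators, and the estimate of the Dirichlet kernel that caused the logarithm.

The tools have well-known ancestors. The induction is a form of chaining \cite{dudley67}, and the geometric series is a form of peeling \cite{geer00}. Exponential moments of penalized suprema under local entropy conditions are studied by Golubev and Spokoiny \cite{golubev09}. Symmetrizing with a negative quadratic term is the idea of offset Rademacher complexity \cite{liang15}. The use of the quadruple inequality after symmetrization comes from \cite{schoetz19}. Our bias bound is a signed analog of the transport bounds used in \cite{schoetz26}. The calculations for linear smoothers are classical \cite[sections 1.6 and 1.7]{tsybakov09}, and the Riemann sum argument for \texttt{LocGeo} follows \cite{schoetz22}. All of these steps are proved below. The only results quoted in the proofs of the theorems are two standard inequalities for Hadamard spaces, stated in appendix \ref{sec:geometry}.

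\subsection{Notation and Conventions}
We keep the names that \cite{schoetz22} gives to assumptions and estimators. Constants $\Co{Abc}$ in assumptions lie in $[1,\infty)$. The symbol $c$ stands for a positive constant that may change from place to place and depends only on its indices. We write $|\cdot|$ for the Euclidean norm and $x_+=\max(x,0)$.

Bandwidths are at most $1$. A bandwidth $h>1$ produces the same weights as bandwidth $1$ with the kernel $K(\cdot/h)\ind_{[-1,1]}$, and our proofs then give the bounds stated for $h=1$.

\begin{definition}[\cite{talagrand14}]
For $\B\subseteq\Q$, set
\[
\gamma_2(\B,d)=\inf\sup_{q\in\B}\sum_{j\ge0}2^{j/2}\diam(A_j(q)).
\]
The infimum runs over all sequences of successively finer partitions $\mathcal A_j$ of $\B$ with $\mathcal A_0=\{\B\}$ and $\#\mathcal A_j\le2^{2^j}$, and $A_j(q)$ is the cell of $q$ in $\mathcal A_j$.
\end{definition}

\subsection{Common Assumptions}
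\begin{assumptions}\mbox{}
\begin{itemize}
\item \textsc{VarIneq}: For all $q$ and $t$, $d(q,m_t)^2\le\Co{Vlo}\,\E[d(Y_t,q)^2-d(Y_t,m_t)^2]$.
\item \textsc{Entropy}: For some $\alpha\in[1,2)$ and all $\B\subseteq\Q$,
\[
\gamma_2(\B,d)\le\Co{Ent}\max\big(\diam(\B),\diam(\B)^\alpha\big).
\]
\item \textsc{Moment}: For all $t$, $\E[d(Y_t,m_t)^\kappa]^{1/\kappa}\le\Co{Mom}$, where $\kappa:=\frac2{2-\alpha}$.
\end{itemize}
\end{assumptions}
\begin{remark}
The moment condition of \cite{schoetz22} implies ours with the same constant. In Hadamard spaces, \textsc{VarIneq} is automatic with $\Co{Vlo}=1$.
\end{remark}

\section{Local Fréchet Regression}\label{sec:locfre}
Fix $\beta>0$, and let $\ell$ be the integer with $\ell<\beta\le\ell+1$. The class $\Sigma(\beta,L)$ consists of all $f\in C^\ell[0,1]$ with $|f^{(\ell)}(x)-f^{(\ell)}(t)|\le L|x-t|^{\beta-\ell}$ for all $x,t$. Put $u_i=(x_i-t)/h$ and $\Psi(u)=(u^j/j!)_{j=0,\dots,\ell}$. The estimator \texttt{LocFre} is \eqref{eq:fre} with
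\[
w_{i,t}=\frac1{nh}\Psi(0)^\top B_{n,t}^{-1}\Psi(u_i)K(u_i),
\qquad
B_{n,t}=\frac1{nh}\sum_{i=1}^n\Psi(u_i)\Psi(u_i)^\top K(u_i).
\]
\begin{assumptions}\mbox{}
\begin{itemize}
\item \textsc{Kernel}: $\Co{Kmi}^{-1}\ind_{[-1/2,1/2]}\le K\le\Co{Kma}\ind_{[-1,1]}$. We abbreviate $\Co{Kra}:=\Co{Kmi}\Co{Kma}$.
\item \textsc{HölderSmoothDensity}: Each $Y_t$ has a density $\rho(\cdot|t)$ with respect to one probability measure $\mu$, which satisfies $\int d(y,m_0)^2\dl\mu(y)\le\Co{Int}$. For $\mu$-almost every $y$, the function $\rho(y|\cdot)$ lies in $\Sigma(\beta,L(y))$, where $\int L^2\dl\mu\le\Co{SmD}^2$.
\end{itemize}
\end{assumptions}

\begin{theorem}[\texttt{LocFre} Bounded]\label{thm:lfb}
Suppose that $\Q$ is bounded and that \textsc{VarIneq}, \textsc{Entropy} with $\alpha=1$, \textsc{Kernel}, and \textsc{HölderSmoothDensity} hold. For $c_\ell/n\le h\le1$ and every $t\in[0,1]$,
\begin{equation}\label{eq:local}
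\E[d(\hat m_t,m_t)^2]\le C_1h^{2\beta}+C_2(nh)^{-1}
\end{equation}
with
\[
C_1=c_\ell\Co{Vlo}^2\Co{Kra}\Co{SmD}^2\diam(\Q)^2,\qquad
C_2=c_\ell\Co{Vlo}^2\Co{Kra}\Co{Ent}^2\diam(\Q)^2 .
\]
\end{theorem}

\begin{theorem}[\texttt{LocFre} Hadamard]\label{thm:lfh}
Suppose that $\Q$ is Hadamard and that \textsc{Moment}, \textsc{Entropy}, \textsc{Kernel}, and \textsc{HölderSmoothDensity} hold. For $c_\ell/n\le h\le1$ and every $t\in[0,1]$, \eqref{eq:local} holds with
\[
C_1=c_\ell\Co{Kra}\Co{SmD}^2\Co{Int},\qquad
C_2=c_{\alpha,\ell}\big(\Co{Kra}\Co{Ent}^2\Co{Mom}^2\big)^{\frac1{2-\alpha}} .
\]
\end{theorem}

The choice $h=n^{-1/(2\beta+1)}$ gives the rate $n^{-2\beta/(2\beta+1)}$, both at each point and after integration over $t$.
\begin{remark}
The dependence of the constants on $\ell$ is left implicit in \cite{schoetz22}. That article also assumes that $m$ is continuous, and its constants involve a bound on $\sup_{s,t}d(m_s,m_t)$. Neither is used here.
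\end{remark}

\section{Orthogonal Series Fréchet Regression}\label{sec:ortfre}
Let $\psi_1=1$, $\psi_{2j}(x)=\sqrt2\cos(2\pi jx)$, and $\psi_{2j+1}(x)=\sqrt2\sin(2\pi jx)$. For $1\le N<n$, the estimator \texttt{OrtFre} is \eqref{eq:fre} with
\[
w_{i,t}=\frac1n\sum_{j=1}^N\psi_j(t)\psi_j(x_i).
\]
The class $W^{\mathsf{per}}(\beta,L)$ consists of all $f=\sum_j\vartheta_j\psi_j$ with $\sum_{j\ge1}(2j)^{2\beta}(\vartheta_{2j}^2+\vartheta_{2j+1}^2)\le L^2$.
\begin{assumptions}\mbox{}
\begin{itemize}
\item \textsc{SobolevSmoothDensity}: As \textsc{HölderSmoothDensity}, but with $\beta\ge1$ and with $W^{\mathsf{per}}(\beta,L(y))$ in place of $\Sigma(\beta,L(y))$.
\end{itemize}
\end{assumptions}

\begin{theorem}[\texttt{OrtFre} Bounded]\label{thm:ofb}
Suppose that $\Q$ is bounded and that \textsc{VarIneq}, \textsc{Entropy} with $\alpha=1$, and \textsc{SobolevSmoothDensity} hold. For $N<n$,
\begin{equation}\label{eq:series}
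\E\Big[\int_0^1d(\hat m_t,m_t)^2\dl t\Big]\le C_1\big(N^{-2\beta}+n^{1-2\beta}\big)+C_2\frac Nn
\end{equation}
with
\[
C_1=c_\beta\Co{Vlo}^2\Co{SmD}^2\diam(\Q)^2,\qquad C_2=c\,\Co{Vlo}^2\Co{Ent}^2\diam(\Q)^2 .
\]
\end{theorem}

\begin{theorem}[\texttt{OrtFre} Hadamard]\label{thm:ofh}
Suppose that $\Q$ is Hadamard and that \textsc{Moment}, \textsc{Entropy}, and \textsc{SobolevSmoothDensity} hold. For $N<n$, \eqref{eq:series} holds with
\[
C_1=c_\beta\Co{SmD}^2\Co{Int},\qquad C_2=c_\alpha\big(\Co{Ent}\Co{Mom}\big)^{\frac2{2-\alpha}} .
\]
\end{theorem}

With $N$ of order $n^{1/(2\beta+1)}$, both theorems give the rate $n^{-2\beta/(2\beta+1)}$ without a logarithm.

\section{Local Geodesic Regression}\label{sec:locgeo}
Let $\Theta\subseteq\Q\times\R^k$ and $\Exp\colon\Theta\to\Q$. As is tacit in \cite{schoetz22}, $\Exp(p,0)=p$, and $(p,v)\in\Theta$ implies $(p,xv)\in\Theta$ for $|x|\le1$. Fix $R\ge1$. The estimator \texttt{LocGeo} is \eqref{eq:geo} with
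\[
\Theta_h=\{(p,v)\in\Theta:|v|\le R/h\},\qquad w_{i,t}=\frac{K((x_i-t)/h)}{\sum_jK((x_j-t)/h)} .
\]
\begin{assumptions}\mbox{}
\begin{itemize}
\item \textsc{HölderSmoothEx}: For some $\beta>0$, each $t$ admits $(p_t,v_t)\in\Theta_h$ with
\[
\E\big[d(Y_x,\Exp(p_t,(x-t)v_t))^2-d(Y_x,m_x)^2\big]\le\Co{Smo}^2|x-t|^{2\beta},\qquad x\in[0,1].
\]
\item \textsc{ExpMap}: Whenever $(p,u),(q,v)\in\Theta$ and $|u|,|v|\le R$,
\begin{align}
d(\Exp(p,u),\Exp(q,v))&\le\Co{Mup}\big(d(p,q)+|u-v|\big),\label{eq:up}\\
d(p,q)^2+|u-v|^2&\le\Co{Mlo}^2\int_{-1/2}^{1/2}d(\Exp(p,xu),\Exp(q,xv))^2\dl x .\label{eq:lo}
\end{align}
\item \textsc{Shift} (used only near the boundary): For $(p,v)\in\Theta$ and $|s|\le1$, there is $(p',v')\in\Theta$ with $|v'|\le|v|$ such that $\Exp(p,(s+x)v)=\Exp(p',xv')$ whenever $|x|,|s+x|\le1$.
\end{itemize}
\end{assumptions}
\begin{remark}
\textsc{Shift} says that a curve may be restarted from any of its points. It holds for the exponential map of a complete Riemannian manifold when $|v|$ is the Riemannian norm: take the position and velocity at time $s$. This includes the Euclidean spaces and hyperspheres to which \cite{schoetz22} applies the estimator.
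\end{remark}

\begin{theorem}[\texttt{LocGeo} Bounded]\label{thm:lgb}
Suppose that $\Q$ is bounded and that \textsc{VarIneq}, \textsc{Entropy} with $\alpha=1$, \textsc{Kernel}, \textsc{HölderSmoothEx}, and \textsc{ExpMap} hold. For $2/n\le h\le1$ and $t\in[\frac h4,1-\frac h4]$, \eqref{eq:local} holds with
\begin{align*}
C_1&=c\,\Co{Mlo}^2\Co{Kra}\Co{Vlo}\Co{Smo}^2,\\
C_2&=c\,\Co{Mup}^2\Co{Mlo}^4\Co{Kra}^3\Co{Vlo}^2(\Co{Ent}^2+k)\diam(\Q)^2 .
\end{align*}
Under \textsc{Shift}, it holds for every $t\in[0,1]$ with both constants multiplied by $4\Co{Mup}^2$.
\end{theorem}

\begin{theorem}[\texttt{LocGeo} Hadamard]\label{thm:lgh}
Suppose that $\Q$ is Hadamard and that \textsc{Moment}, \textsc{Entropy}, \textsc{Kernel}, \textsc{HölderSmoothEx}, and \textsc{ExpMap} hold. For $2/n\le h\le1$ and $t\in[\frac h4,1-\frac h4]$, \eqref{eq:local} holds with
\begin{align*}
C_1&=c\,\Co{Mlo}^2\Co{Kra}\Co{Smo}^2,\\
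C_2&=c_\alpha\big(\Co{Mup}^2\Co{Mlo}^4\Co{Kra}^3(\Co{Ent}^2+k)\Co{Mom}^2\big)^{\frac1{2-\alpha}}+c\,\Co{Mup}^2\Co{Mlo}^2R^2 .
\end{align*}
Under \textsc{Shift}, it holds for every $t\in[0,1]$ with both constants multiplied by $4\Co{Mup}^2$.
\end{theorem}

Integration gives the same bounds for the mean integrated squared error, over $[0,1]$ under \textsc{Shift} and over $[\frac h4,1-\frac h4]$ otherwise. Without \textsc{Shift}, we make no claim about the integral over the two remaining strips.
\begin{remark}
In the statements of \cite[Theorems 5 and 6]{schoetz22}, the labels $C_1$ and $C_2$ are interchanged relative to the proofs. We follow the proofs. Up to factors $c$ and $c_\alpha$, our coefficient of $(nh)^{-1}$ is at most the original one, even after multiplication by $4\Co{Mup}^2$.
\end{remark}

\section{Short Discussion of the Two Corrections}\label{sec:boundary}
The original proof for \texttt{LocGeo} compares a sum over design points with an integral over $[t-\frac h2,t+\frac h2]$. This step needs the interval to lie in $[0,1]$. Moreover, the last step of that proof produces a factor $\Co{Mlo}^2$, which is missing from the printed bias constant. Neither point can be repaired by a better proof.

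\begin{proposition}\label{prp:counter}
Both among Hadamard spaces and among bounded spaces, there are models with $\beta=2$ in which \texttt{LocGeo} satisfies
\[
d(\hat m_t,m_t)^2\ge\tfrac14h^{16/5}\qquad\text{for all small }h\text{ and all }n\ge h^{-5},
\]
in each of the following situations.
\begin{enumerate}[label=(\roman*)]
\item $t=0$, and the assumptions of Theorem \ref{thm:lgh} or \ref{thm:lgb}, except \textsc{Shift}, hold with constants that depend on neither $h$ nor $n$.
\item $t=\frac12$, and the same is true except that $\Exp$ and $\Co{Mlo}$ depend on $h$.
\end{enumerate}
\end{proposition}
In (i), $h^{2\beta}+(nh)^{-1}\le2h^4$, so \eqref{eq:local} fails as $h\to0$. In (ii), letting first $n\to\infty$ and then $h\to0$ shows that $C_1$ must depend on $\Co{Mlo}$. The proposition is not used in the proofs of the theorems.

\appendix
\section{Proofs}\label{sec:proofs}
Throughout, $\Q$ satisfies \textsc{VarIneq} and \textsc{Entropy}. Either it is bounded and $\alpha=1$, or it is Hadamard and \textsc{Moment} holds. In both cases,
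\begin{equation}\label{eq:quad}
\big|d(y,q)^2-d(y,p)^2-d(z,q)^2+d(z,p)^2\big|\le\mathfrak a(y,z)\,d(q,p).
\end{equation}
In the bounded case, the triangle inequality gives this with $\mathfrak a=4\diam(\Q)$, and we set $S=4\diam(\Q)$. In the Hadamard case, it holds with $\mathfrak a=2d$ (appendix \ref{sec:geometry}), and we set $S=4\Co{Mom}$. Thus, an independent copy $y_i'$ of $y_i$ satisfies
\begin{equation}\label{eq:S}
\E[\mathfrak a(y_i,y_i')^\kappa]^{1/\kappa}\le S .
\end{equation}
Put $\Phi(x)=\max(x,x^{1/(2-\alpha)})$. For $\alpha=1$ this is the identity, and in general
\begin{equation}\label{eq:Phi}
\Phi(Cx)\le C^{\frac1{2-\alpha}}x\qquad\text{for }0\le x\le1\le C.
\end{equation}

\subsection{A General Result}
Let $(T,d_T)$ be a metric space.
\begin{assumptions}\mbox{}
\begin{itemize}
\item \textsc{Halving}: For every $D>0$, each subset of $T$ of diameter at most $D$ is a union of at most $e^{\lambda(D)^2}$ sets of diameter at most $D/2$, where $\lambda(D)=\Co{Hal}\max(1,D^{\alpha-1})$.
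\end{itemize}
\end{assumptions}

\begin{lemma}\label{lmm:halving}
The space $\Q$ satisfies \textsc{Halving} with $\Co{Hal}=5\Co{Ent}$. Every subset of $\Q\times\R^k$ with the maximum metric satisfies it with $\Co{Hal}^2=25\Co{Ent}^2+3k$.
\end{lemma}
\begin{proof}
Let $\B\subseteq\Q$ have diameter at most $D$, and put $l=\Co{Ent}\max(1,D^{\alpha-1})$. As $\gamma_2(\B,d)<2lD$, for each $j$ we can split $\B$ into at most $2^{2^j}$ cells of diameter at most $2^{1-j/2}lD$. Take $j$ with $16l^2\le2^j<32l^2$, and note that $2^{32}\le e^{25}$.

In a subset of $\R^k$ of diameter at most $D$, a maximal $D/4$-separated set has at most $9^k\le e^{3k}$ points, by comparison of volumes. The balls of radius $D/4$ around these points cover the subset. Taking products of the pieces proves the second claim.
\end{proof}

\begin{theorem}[General]\label{thm:general}
Let $T$ satisfy \textsc{Halving}, let $g_1,\dots,g_n\colon T\to\Q$ be $\Lambda$-Lipschitz, and let $w_1,\dots,w_n\in\R$. Define
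\[
\hat F(\theta)=\sum_{i=1}^nw_i\,d(y_i,g_i(\theta))^2,\qquad\bar F(\theta)=\E[\hat F(\theta)].
\]
Suppose that $o\in T$, $A>0$, and $\Delta\ge0$ satisfy
\begin{equation}\label{eq:growth}
d_T(\theta,o)^2\le A\big(\bar F(\theta)-\bar F(o)\big)+\Delta\qquad\text{for all }\theta\in T.
\end{equation}
Then every random $\hat\theta\in T$ with $\hat F(\hat\theta)\le\hat F(o)$ satisfies
\[
\E[d_T(\hat\theta,o)^2]\le2\Delta+c_\alpha\Phi\Big(A^2\Lambda^2\Co{Hal}^2S^2\sum_{i=1}^nw_i^2\Big).
\]
\end{theorem}

\subsection{Proof of the General Result}
For a function $X\colon T\to\R$, let
\[
M(X)=\sup_{\theta\in T}\big(X(\theta)-X(o)-d_T(\theta,o)^2\big)\ge0 .
\]
Set $Z=2A(\bar F-\hat F)$. Multiplying \eqref{eq:growth} by two and using $\hat F(\hat\theta)\le\hat F(o)$ gives
\[
d_T(\hat\theta,o)^2\le2\Delta+M(Z).
\]
It remains to bound $\E[M(Z)]$. By \textsc{Halving}, bounded sets are totally bounded, so $T$ is separable. Moreover, $Z$ is continuous, and \textsc{Halving} passes to subsets. By monotone convergence, we may therefore assume that $T$ is finite.

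\medskip\noindent\textbf{Symmetrization.}
Let $(y_i')$ be an independent copy of the sample, and put
\[
\xi_i(\theta)=2Aw_i\big(d(y_i',g_i(\theta))^2-d(y_i,g_i(\theta))^2\big).
\]
These processes are independent and symmetric, and $Z=\E[\sum_i\xi_i\mid y_1,\dots,y_n]$. Let $X=\sum_i\zeta_i\xi_i$ with independent uniform signs $\zeta_i$. As $M$ is convex, Jensen's inequality gives $\E[M(Z)]\le\E[M(X)]$.

Fix both samples, and write $\E_\zeta$ for the expectation over the signs. From \eqref{eq:quad} and $\cosh x\le e^{x^2/2}$,
\begin{equation}\label{eq:subg}
\E_\zeta\,e^{s(X(\theta)-X(\theta'))}\le e^{s^2\sigma^2d_T(\theta,\theta')^2/2},
\qquad\sigma^2:=4A^2\Lambda^2\sum_iw_i^2\,\mathfrak a(y_i,y_i')^2 .
\end{equation}
If $\sigma=0$, then $M(X)=0$. So let $\sigma>0$.

\medskip\noindent\textbf{Induction.}
We claim that, for $p\in\B\subseteq T$ and $s,D>0$,
\begin{equation}\label{eq:claim}
\diam(\B)\le D,\quad l:=s\sigma D\ge\lambda(D)
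\quad\Longrightarrow\quad
\E_\zeta\max_{\theta\in\B}e^{s(X(\theta)-X(p))}\le e^{4l^2}.
\end{equation}
If $D$ is below the smallest positive distance in $T$, then $\B=\{p\}$ and the claim is clear. Hence it suffices to deduce the claim for $D$ from the claim for $D/2$. Write $\B$ as a union of at most $e^{l^2}$ nonempty sets $\B_j$ of diameter at most $D/2$, and pick $p_j\in\B_j$. The pair $(2s,D/2)$ has the same value $l\ge\lambda(D)\ge\lambda(D/2)$. By the Cauchy--Schwarz inequality and \eqref{eq:subg}, the expectation in \eqref{eq:claim} is at most
\[
\sum_j\Big(\E_\zeta\,e^{2s(X(p_j)-X(p))}\Big)^{\frac12}\Big(\E_\zeta\max_{\theta\in\B_j}e^{2s(X(\theta)-X(p_j))}\Big)^{\frac12}
\le e^{l^2}\cdot e^{l^2}\cdot e^{2l^2}.
\]
This proves \eqref{eq:claim}.

\medskip\noindent\textbf{Summation.}
Put
\[
s=\frac1{128\sigma^2},\qquad D_0=\Phi\big((128\,\sigma\Co{Hal})^2\big)^{\frac12},\qquad u=\frac{sD_0^2}{32}\ge4 .
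\]
For $D\ge D_0$, both $D$ and $D^{2-\alpha}$ are at least $128\,\sigma\Co{Hal}$, which means $s\sigma D\ge\lambda(D)$. So \eqref{eq:claim} applies to the balls $T_j=\{\theta:d_T(\theta,o)\le2^{j-1}D_0\}$, $j\ge0$, with $p=o$, $D=2^jD_0$, and $4l^2=4^ju$. Outside $T_{j-1}$, we have $s\,d_T(\theta,o)^2\ge2\cdot4^ju$. Splitting $T$ into $T_0$ and the sets $T_j\setminus T_{j-1}$ yields
\[
\E_\zeta\,e^{sM(X)}\le e^u+\sum_{j\ge1}e^{-4^ju}\le e^{2u}.
\]
By Jensen's inequality, $\E_\zeta M(X)\le2u/s=D_0^2/16\le c_\alpha\Phi(\Co{Hal}^2\sigma^2)$.

Finally, we average over the samples. Since $\kappa/2=1/(2-\alpha)\ge1$, every random variable $W\ge0$ satisfies $\E[\Phi(W)]\le\E[W]+\E[W^{\kappa/2}]\le2\Phi(\|W\|_{L^{\kappa/2}})$. Minkowski's inequality and \eqref{eq:S} give $\|\sigma^2\|_{L^{\kappa/2}}\le4A^2\Lambda^2S^2\sum_iw_i^2$. This proves Theorem \ref{thm:general}.\qed

\subsection{\texttt{LocFre} and \texttt{OrtFre}}
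\subsubsection{Arbitrary Weights}
Assume one of the two density conditions. Let $S_\mu^2=\int\mathfrak a(y,m_0)^2\dl\mu(y)$. This is $16\diam(\Q)^2$ in the bounded case and at most $4\Co{Int}$ in the Hadamard case.

\begin{lemma}\label{lmm:fre}
Let $\sum_iw_{i,t}=1$ and $e_t(y)=\rho(y|t)-\sum_iw_{i,t}\rho(y|x_i)$. The estimator \eqref{eq:fre} satisfies
\[
\E[d(\hat m_t,m_t)^2]\le2\Co{Vlo}^2S_\mu^2\int e_t^2\dl\mu+c_\alpha\Phi\Big(\Co{Vlo}^2\Co{Ent}^2S^2\sum_iw_{i,t}^2\Big).
\]
\end{lemma}
\begin{proof}
We use Theorem \ref{thm:general} with $T=\Q$, $g_i=\mathrm{id}$, and $o=m_t$. Fix $q\in\Q$, and put $r=d(q,m_t)$ and $G(y)=d(y,q)^2-d(y,m_t)^2$. Since $\int e_t\dl\mu=0$, we may subtract a constant from $G$ when integrating against $e_t$. Hence
\[
\Co{Vlo}^{-1}r^2\le\E[G(Y_t)]=\bar F(q)-\bar F(m_t)+\int\big(G(y)-G(m_0)\big)e_t(y)\dl\mu(y).
\]
By \eqref{eq:quad} and the Cauchy--Schwarz inequality, the integral is at most
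\[
rS_\mu\Big(\int e_t^2\dl\mu\Big)^{\frac12}\le\frac{r^2}{2\Co{Vlo}}+\frac{\Co{Vlo}S_\mu^2}2\int e_t^2\dl\mu .
\]
So \eqref{eq:growth} holds with $A=2\Co{Vlo}$ and $\Delta=\Co{Vlo}^2S_\mu^2\int e_t^2\dl\mu$. Lemma \ref{lmm:halving} supplies \textsc{Halving}.
\end{proof}

\subsubsection{Main Theorems}
Only the usual bias and variance calculations for real-valued smoothers remain.

\begin{proof}[Proof of Theorems \ref{thm:lfb} and \ref{thm:lfh}]
On polynomials of degree at most $\ell$, consider the form $\langle P,P'\rangle=\frac1{nh}\sum_iK(u_i)P(u_i)P'(u_i)$, whose Gram matrix in the basis $\Psi$ is $B_{n,t}$. Choose $I\in\{[0,\frac12],[-\frac12,0]\}$ with $t+hI\subseteq[0,1]$. If $\max_I|P|=1$, then the derivative of $P$ is bounded on $I$ by $c_\ell$, as the space has finite dimension. So $|P|\ge\frac12$ on a subinterval of $I$ of a length $\delta_\ell>0$ that depends only on $\ell$. Once $nh\ge2/\delta_\ell$, this subinterval contains at least $\delta_\ell nh/2$ of the $u_i$. Therefore
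\begin{equation}\label{eq:poly}
\max_IP^2\le c_\ell\Co{Kmi}\langle P,P\rangle\qquad\text{for all }P.
\end{equation}
In particular, $B_{n,t}$ is invertible. The polynomial $P_0=\Psi(0)^\top B_{n,t}^{-1}\Psi$ satisfies
\[
\sum_iw_{i,t}P(u_i)=\langle P_0,P\rangle=P(0).
\]
Thus the weights reproduce polynomials of degree at most $\ell$ and sum to one. Taking $P=P_0$ and using \eqref{eq:poly} gives $\langle P_0,P_0\rangle\le c_\ell\Co{Kmi}$. The weights vanish for $|x_i-t|>h$, so at most $3nh$ of them are nonzero. Hence
\[
\sum_iw_{i,t}^2\le\frac{\Co{Kma}}{nh}\langle P_0,P_0\rangle\le\frac{c_\ell\Co{Kra}}{nh},
\qquad\Big(\sum_i|w_{i,t}|\Big)^2\le c_\ell\Co{Kra}.
\]
Subtracting from $\rho(y|\cdot)$ its Taylor polynomial at $t$ gives $|e_t(y)|\le L(y)h^\beta\sum_i|w_{i,t}|$. So $\int e_t^2\dl\mu\le c_\ell\Co{Kra}\Co{SmD}^2h^{2\beta}$. Now apply Lemma \ref{lmm:fre} and \eqref{eq:Phi}.
\end{proof}

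\begin{proof}[Proof of Theorems \ref{thm:ofb} and \ref{thm:ofh}]
The functions $\psi_1,\dots,\psi_{n-1}$ are orthonormal for the uniform distribution on the design points, because $\sum_ie^{2\pi\mathrm ijx_i}=0$ for $0<|j|<n$. Hence $\sum_iw_{i,t}=1$ and $\sum_iw_{i,t}^2=\frac1n\sum_{j\le N}\psi_j(t)^2\le2N/n$. For the same reason, the operator $\Pi f(t)=\sum_iw_{i,t}f(x_i)$ fixes $\psi_j$ for $j\le N$ and annihilates it for $N<j<n$. Bessel's inequality on the design points gives $\int_0^1(\Pi g)^2\le\sup g^2$ for every $g$.

Let $f=\sum_j\vartheta_j\psi_j\in W^{\mathsf{per}}(\beta,L)$, so that $\sum_j(j-1)^{2\beta}\vartheta_j^2\le L^2$. With $g=\sum_{j\ge n}\vartheta_j\psi_j$, we have $f-\Pi f=\sum_{j>N}\vartheta_j\psi_j-\Pi g$, and the two terms are orthogonal. Bounding $\sup g^2$ by the Cauchy--Schwarz inequality yields
\[
\int_0^1(f-\Pi f)^2\le L^2N^{-2\beta}+2L^2\sum_{j\ge n}(j-1)^{-2\beta}\le c_\beta L^2\big(N^{-2\beta}+n^{1-2\beta}\big).
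\]
Taking $f=\rho(y|\cdot)$ gives $\int_0^1\int e_t^2\dl\mu\dl t\le c_\beta\Co{SmD}^2(N^{-2\beta}+n^{1-2\beta})$. Now integrate the bound of Lemma \ref{lmm:fre} over $t$ and use \eqref{eq:Phi}.
\end{proof}

\subsection{\texttt{LocGeo}}
\begin{proof}[Proof of Theorems \ref{thm:lgb} and \ref{thm:lgh}]
Let $\tau$ be the point of $[\frac h4,1-\frac h4]$ closest to $t$, and let $J=[\tau-\frac h4,\tau+\frac h4]$. Write $w_i=w_{i,t}$, and discard all indices with $w_i=0$. The remaining ones satisfy $|x_i-t|\le h$ and $|x_i-\tau|\le h$.

\medskip\noindent\textbf{Kernel.}
The interval $J$ lies in $[0,1]\cap[t-\frac h2,t+\frac h2]$ and contains at least $nh/4$ design points. At most $3nh$ weights are nonzero. So \textsc{Kernel} gives
\begin{equation}\label{eq:weights}
w_i\ge\frac1{3\Co{Kra}nh}\ \text{ for }x_i\in J,\qquad\sum_iw_i^2\le\max_iw_i\le\frac{4\Co{Kra}}{nh}.
\end{equation}

\medskip\noindent\textbf{Parameters.}
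Equip $T=\{(p,u)\in\Theta:|u|\le R\}$ with the maximum metric. For $\theta=(p,u)\in T$ and $|x-\tau|\le h$, let $g(x,\theta)=\Exp(p,\frac{x-\tau}hu)$. By \eqref{eq:up}, $g$ is $2\Co{Mup}$-Lipschitz in $\theta$ and $\Co{Mup}\bar R/h$-Lipschitz in $x$, where $\bar R=\sup_{(p,u)\in T}|u|\le R$. In the bounded case, applying \eqref{eq:lo} to $(p,u)$ and $(p,0)$ also gives $\bar R\le\Co{Mlo}\diam(\Q)$.

For $(p,v)\in\Theta_h$, the curve $x\mapsto\Exp(p,(x-t)v)$ agrees with some $g(\cdot,\theta)$ on $[0,1]\cap[\tau-h,\tau+h]$. If $\tau=t$, take $\theta=(p,hv)$. Otherwise, apply \textsc{Shift} with $s=\tau-t$ first. Let $\hat\theta$ and $o$ correspond in this way to $(\hat m_t,\hat v_t)$ and $(p_t,v_t)$. With $g_i=g(x_i,\cdot)$, we have $\hat F(\hat\theta)\le\hat F(o)$. \textsc{HölderSmoothEx} at $x=t$ and \textsc{VarIneq} show that $p_t=m_t$. Hence
\begin{equation}\label{eq:eval}
d(\hat m_t,m_t)=d\big(g(t,\hat\theta),g(t,o)\big)\le
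\begin{cases}d_T(\hat\theta,o)&\text{if }\tau=t,\\ 2\Co{Mup}\,d_T(\hat\theta,o)&\text{otherwise.}\end{cases}
\end{equation}
Measurability of $\hat\theta$ is not needed, as the proof of Theorem \ref{thm:general} bounds $d_T(\hat\theta,o)^2$ by the measurable variable $2\Delta+M(Z)$.

\medskip\noindent\textbf{Growth.}
Fix $\theta\in T$, and let $f(x)=d(g(x,\theta),g(x,o))$ and $\delta=\Co{Mup}\bar R/(nh)$. Each $x\in J$ is within $1/n$ of some $x_i\in J$, and then $f(x)\le f(x_i)+2\delta$. We apply \eqref{eq:lo} with both velocities halved, then this observation, and then \eqref{eq:weights}:
\[
\frac{d_T(\theta,o)^2}{4\Co{Mlo}^2}\le\frac2h\int_Jf^2
\le\frac8{nh}\sum_{x_i\in J}f(x_i)^2+8\delta^2
\le24\Co{Kra}\sum_iw_if(x_i)^2+8\delta^2 .
\]
Put $F^*=\sum_iw_i\E[d(y_i,m_{x_i})^2]$. \textsc{HölderSmoothEx} gives $\bar F(o)-F^*\le\Co{Smo}^2h^{2\beta}$. By the triangle inequality through $m_{x_i}$ and \textsc{VarIneq},
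\begin{align*}
\sum_iw_if(x_i)^2&\le2\Co{Vlo}\big(\bar F(\theta)+\bar F(o)-2F^*\big)\\
&\le2\Co{Vlo}\big(\bar F(\theta)-\bar F(o)+2\Co{Smo}^2h^{2\beta}\big).
\end{align*}
Thus \eqref{eq:growth} holds with
\[
A=192\,\Co{Mlo}^2\Co{Kra}\Co{Vlo},\qquad\Delta=2A\Co{Smo}^2h^{2\beta}+32\Co{Mlo}^2\delta^2 .
\]
Apply Theorem \ref{thm:general} with $\Lambda=2\Co{Mup}$ and $\Co{Hal}^2=25\Co{Ent}^2+3k$. The stated constants follow from \eqref{eq:Phi}, \eqref{eq:weights}, \eqref{eq:eval}, the two bounds on $\bar R$, and $(nh)^{-2}\le(nh)^{-1}$.
\end{proof}

\subsection{The Counterexamples}
\begin{proof}[Proof of Proposition \ref{prp:counter}]
Take the Hadamard space $\Q=[0,1]\times\R^2$. As a subset of a Euclidean space, it satisfies \textsc{Entropy} with $\alpha=1$. Let $\Theta=\Q\times\R^2$, $R=2$, $K=\ind_{[-1,1]}$, and $Y_x=m_x=(0,x^2,0)$. Define
\[
\Exp\big((a,b,z),(v,v')\big)=\big(\phi(a,v),\ b+v'+a^{5/4}v^2,\ z+\chi(v)\big),
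\]
where
\begin{align*}
\text{(i)}\quad\phi(a,v)&=(a-v_+)_+,&\chi(v)&=\min(v,0),\\
\text{(ii)}\quad\phi(a,v)&=\max(h^3a,\,a-|v|),&\chi(v)&=h^3v .
\end{align*}

\medskip\noindent\textbf{Assumptions.}
\textsc{VarIneq} and \textsc{Moment} are trivial. \textsc{HölderSmoothEx} holds with $\beta=2$, $\Co{Smo}=1$, $p_t=m_t$, and $v_t=(0,2t)$. The bound \eqref{eq:up} holds with a universal constant.

For \eqref{eq:lo}, take two parameters, the second marked by tildes, and let $H^2$ be the integral. Call a quantity \emph{controlled} if its modulus is at most a constant times $H$, where in (ii) the constant may depend on $h$. The difference of the third coordinates is affine on each half of $[-\frac12,\frac12]$. Its value at $0$ is $z-\tilde z$, and its two slopes add up to $v-\tilde v$ in (i) and to $2h^3(v-\tilde v)$ in (ii). So $z-\tilde z$ and $v-\tilde v$ are controlled. We may therefore replace $\tilde v$ by $v$ in the first coordinate. There, $|\phi(a,xv)-\phi(\tilde a,xv)|$ equals $|a-\tilde a|$ on half of the interval in (i), and it is at least $h^3|a-\tilde a|$ in (ii). So $a-\tilde a$ is controlled. The difference of the second coordinates is now $b-\tilde b+x(v'-\tilde v')$ up to a controlled term. This controls the last two differences and proves \eqref{eq:lo}.

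\medskip\noindent\textbf{Error.}
The objective in \eqref{eq:geo} is continuous and coercive, so it has minimizers. Let $a_0=h^{8/5}$, and consider $((a_0,t^2,0),(h^{-1},2t))\in\Theta_h$. The second coordinate of this curve is exactly $x^2$. At design points of positive weight, the other two are bounded in modulus by $h^3+a_0\ind_{\{|x_i-t|<a_0h\}}$. Since $na_0h\ge1$, the objective is at most $c(h^6+a_0^3)\le ch^{24/5}$.

Now take any parameter in $\Theta_h$ with $a\le a_0/2$. For $|v|\le 2/h$ the coefficient $a^{5/4}v^2$ could still equal $1$, so we restrict the model once and for all to
\[
\Theta=\Q\times\{(v,v'):|v|\le h^{-1}\}
\]
in case (ii). In case (i), where $\Theta$ is to be independent of $h$, we instead use $R=1$. For $h\le\frac12$, these choices keep all $(p_t,v_t)$ and the parameter above in $\Theta_h$, and they preserve \textsc{ExpMap}. In both cases $|v|\le h^{-1}$ on $\Theta_h$. The residual in the second coordinate is then a quadratic polynomial in $x$ with leading coefficient
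\[
1-a^{5/4}v^2\ge1-2^{-5/4}\ge\tfrac12 .
\]
By \eqref{eq:poly} with $\ell=2$, the objective is at least $ch^4$. For small $h$, every minimizer therefore has $a>a_0/2$, and $d(\hat m_t,m_t)^2\ge a_0^2/4$.

\medskip\noindent\textbf{Bounded version.}
Read $b$ and $z$ modulo $100$. This space is bi-Lipschitz to a subset of $\R^5$, so \textsc{Entropy} still holds. On the relevant time intervals, each coordinate of each curve stays within $6$ of its starting value. For suitable lifts, the differences in $b$ and $z$ are thus at most $62$, and the distances on the circle are at least half as large. All estimates above change only by constant factors.
\end{proof}

\section{Geometry}\label{sec:geometry}
A nonempty complete metric space is \textbf{Hadamard} if any two points $q,p$ admit a point $z$ with $d(y,z)^2\le\frac12d(y,q)^2+\frac12d(y,p)^2-\frac14d(q,p)^2$ for all $y$. We use two properties of such spaces, both of which are also quoted in \cite{schoetz22}.
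\begin{itemize}
\item \textbf{Quadruple inequality} (Reshetnyak; \cite[Proposition 2.4]{sturm03}). For all $y,z,q,p$,
\[
d(y,q)^2-d(y,p)^2-d(z,q)^2+d(z,p)^2\le2\,d(y,z)\,d(q,p).
\]
Exchanging $q$ and $p$ gives the absolute value in \eqref{eq:quad}.
\item \textbf{Variance inequality} (\cite[Proposition 4.4]{sturm03}). If $Y$ has a finite second moment and Fréchet mean $m$, then $d(q,m)^2\le\E[d(Y,q)^2-d(Y,m)^2]$ for all $q$.
\end{itemize}

\begin{thebibliography}{ALP20}
\bibitem[ALP20]{ahidar20} A. Ahidar-Coutrix, T. Le Gouic, and Q. Paris. Convergence rates for empirical barycenters in metric spaces: curvature, convexity and extendable geodesics. \emph{Probab. Theory Related Fields} 177, 2020. arXiv:1806.02740.
\bibitem[CM22]{chen22} Y. Chen and H.-G. Müller. Uniform convergence of local Fréchet regression, with applications to locating extrema and time warping for metric space valued trajectories. \emph{Ann. Statist.} 50, 2022. arXiv:2006.13548.
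\bibitem[Dud67]{dudley67} R. M. Dudley. The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. \emph{J. Funct. Anal.} 1:290--330, 1967.
\bibitem[Esc24]{escande24} P. Escande. On the concentration of the minimizers of empirical risks. \emph{J. Mach. Learn. Res.} 25, 2024. arXiv:2304.00809.
\bibitem[Fle13]{fletcher13} P. T. Fletcher. Geodesic regression and the theory of least squares on Riemannian manifolds. \emph{Int. J. Comput. Vis.} 105:171--185, 2013.
\bibitem[GS09]{golubev09} Y. Golubev and V. Spokoiny. Exponential bounds for minimum contrast estimators. \emph{Electron. J. Stat.} 3, 2009. arXiv:0901.0655.
\bibitem[IK26]{im26} C. J. Im and D. Kurisu. Robust local Fréchet regression: nonasymptotic theory and minimax optimality. arXiv:2610.23757, 2026.
\bibitem[LRS15]{liang15} T. Liang, A. Rakhlin, and K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. \emph{Conference on Learning Theory}, 2015. arXiv:1502.06134.
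\bibitem[PM19]{petersen19} A. Petersen and H.-G. Müller. Fréchet regression for random objects with Euclidean predictors. \emph{Ann. Statist.} 47:691--719, 2019.
\bibitem[Sch19]{schoetz19} C. Schötz. Convergence rates for the generalized Fréchet mean via the quadruple inequality. \emph{Electron. J. Stat.} 13, 2019. arXiv:1812.08037.
\bibitem[Sch22]{schoetz22} C. Schötz. Nonparametric regression in nonstandard spaces. \emph{Electron. J. Stat.} 16(2):4679--4741, 2022. References are to arXiv:2012.13332.
\bibitem[Sch26]{schoetz26} C. Schötz. Weighted power Fréchet means in metric spaces with curvature bounded above. arXiv:2610.00501, 2026.
\bibitem[Stu03]{sturm03} K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. \emph{Contemp. Math.} 338:357--390, 2003.
\bibitem[Tal14]{talagrand14} M. Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.
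\bibitem[Tsy09]{tsybakov09} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem[vdG00]{geer00} S. van de Geer. \emph{Empirical Processes in M-Estimation}. Cambridge University Press, 2000.
\end{thebibliography}
\end{document}
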